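Claude

*Autonomous unpublished manuscript*

UDC 512.815.1, 512.816.2

# A short proof of Styrt's bound for three-dimensional compact linear Lie groups

A short proof is given of Styrt's bound for real representations of a compact Lie group with Lie algebra $\mathfrak{su}_2$ whose orbit space is a manifold. The proof uses one slice and one Pontryagin class, and applies whenever the orbit space is a rational homology manifold.

Bibliography: 10 titles.

**Key words:** Lie group, orbit space, homology manifold, Pontryagin class.

## 1. Introduction

This note gives a new proof of the main results of O. G. Styrt's paper [2]. Homology and cohomology have rational coefficients throughout.

**Definition.** A Hausdorff space $X$ is a *$\mathbb Q$-manifold of dimension $d$* if, for every $x\in X$, the group $H_i(X,X\setminus\{x\})$ is $\mathbb Q$ for $i=d$ and zero for $i\ne d$.

Topological manifolds (without boundary) and integral homology manifolds are $\mathbb Q$-manifolds. So is any quotient that is a *smooth manifold* in the sense of [2], since such a quotient is by definition homeomorphic to a manifold.

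Let $V$ be a Euclidean space and $G\subset\mathbf O(V)$ a compact, possibly disconnected, group with identity component $G^0$ and Lie algebra $\mathfrak g$. When $\mathfrak g\cong\mathfrak{su}_2$, split $V$ into irreducible $\mathfrak g$-modules of dimensions $n_1,\dots,n_r$ and, following [2], put
$$q(V):=\sum_{i=1}^r\Bigl[\frac{n_i}{2}\Bigr]\geqslant1 .$$

Theorems 1.1–1.3 are proved in §4. The first is the main one.

**Theorem 1.1.** *Let $\mathfrak g\cong\mathfrak{su}_2$ and let $V/G$ be a $\mathbb Q$-manifold. Then $q(V)\leqslant4$.*

**Theorem 1.2.** *Under the same hypotheses, $q(V)\geqslant3$.*

**Theorem 1.3.** *If, in addition, $G$ is connected and some $[n_i/2]$ is odd, then $q(V)=3$.*

**Remark.** The upper bound is attained: $q(\mathbb H^2)=4$, and $\mathbb H^2/\mathbf{SU}_2$ is the cone over $\mathbb H\mathrm P^1\cong S^4$. For connected $G$ the theorems leave the nine possibilities for the numbers $n_i>1$ listed in [2]:
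$$(7),\ (5,3),\ (4,3),\ (3,3,3);\qquad(9),\ (8),\ (5,5),\ (5,4),\ (4,4).$$
The study of individual cases in [2, §5] is not revisited here.

In [2], Theorems 1.1 and 1.3 were proved for smooth manifolds and Theorem 1.2 for topological manifolds. Later Styrt extended Theorem 1.1 to integral homology manifolds [3]. Both of his proofs of the upper bound have two branches. If some stabilizer is one-dimensional, they appeal to the theory of linear groups with commutative identity component, developed in [1] and its sequels. Otherwise they show that the finite stabilizers are trivial, and conclude from $\pi_3(G)\ne0$. This second branch needs the structure of finite linear groups whose quotient is a manifold; in [3] it is supplied by Lange's theorem [4].

The proof below has a single branch and uses neither theory. At a generic fixed vector of a circle in $G$, the link of the stratum must have the rational cohomology of $S^{2q(V)-4}$. For $q(V)\geqslant4$, the first Pontryagin class of the slice representation gives this link a nonzero class of degree $4$. Finite stabilizers do not affect rational cohomology, and the class is defined for disconnected groups too, so no finite group has to be examined.

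Passing to a slice at a generic vector is a device of [1], [2]. The vector in Lemma 3.2 and the transitivity argument for $q(V)=1$ also come from [2], and our class of degree $4$ is a cohomological counterpart of Styrt's $\pi_3(G)$. For connected groups, Lemma 2.3 is part of the known description of the cohomology of weighted projective spaces; see [5] and [6, §3.2]. No result of [1]–[6] is used in the proofs.

## 2. Notation and auxiliary facts

In this section $G\subset\mathbf O(V)$ is any compact group. For $v\in V$, let $G_v$ be the stabilizer and $N_v:=(\mathfrak gv)^\perp$. The unit sphere of a Euclidean space $M$ is written $S(M)$. For a compact Lie group $K$, let $EK\to BK$ be a universal bundle over a CW complex.

We use three standard facts.

**(A)** *The slice theorem* [7, Ch. VI, §2]. If $B\subset N_v$ is a small open ball about $0$, then $G_{v+w}=(G_v)_w$ for all $w\in B$, and $w\mapsto v+w$ induces an open embedding $B/G_v\to V/G$.

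**(B)** If a compact Lie group $K$ acts smoothly on a compact manifold $S$ with finite stabilizers, then $H^*(S/K)\cong H^*(EK\times_KS)$. The reason is that the fibres of $EK\times_KS\to S/K$ are classifying spaces of finite groups, and so are rationally acyclic [8, §1, Remark 2].

**(C)** The class $p_1\in H^4$ of a real vector bundle commutes with pullbacks. For a sum of complex line bundles $\lambda_j$ it equals $\sum_jc_1(\lambda_j)^2$ [9, §15].

Let $F\subset V$ be a subspace with $\mathfrak gF\perp F$, so that $F\subset N_v$ for every $v\in F$. Call a vector $v\in F$ *generic* if $G_v$ fixes $F$ pointwise.

**Lemma 2.1.** *Generic vectors exist.*

*Proof.* Choose $v\in F$ so that $G_v$ has the least possible dimension and, subject to this, the fewest components. For small $w\in F$, fact (A) gives $G_{v+w}=(G_v)_w\subset G_v$, and minimality forces equality. Thus $G_v$ fixes all small vectors of $F$, and hence all of $F$. ∎

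To a generic vector $v$ we attach
$$K:=G_v,\qquad M:=(\mathfrak gv\oplus F)^\perp,\qquad L:=S(M)/K. \tag{2.1}$$
The group $K$ preserves $M$ because it preserves $\mathfrak gv$ and $F$.

**Lemma 2.2.** *If $V/G$ is a $\mathbb Q$-manifold and $M\ne0$, then $L$ has the homology of a sphere. If, moreover, $K$ acts on $S(M)$ with finite stabilizers, this sphere has dimension $\dim M-\dim K-1$.*

*Proof.* Let $d$ be the dimension of $V/G$. We have $N_v/K=F\times(M/K)$, and $M/K$ is the open cone over $L$. By (A), excision and the Künneth formula, the $i$-th local homology group of $V/G$ at the orbit of $v$ is $\widetilde H_{i-\dim F-1}(L)$. So $L$ has the homology of a sphere of dimension $d-\dim F-1$.

Under the second hypothesis, $G_{v+w}=K_w$ is finite for small nonzero $w\in M$. We may therefore choose $u\in V$ with a finite stabilizer of least order. By (A), $G_u$ fixes a small ball in $N_u$ pointwise, and this ball embeds as an open subset of $V/G$. Hence
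$$d=\dim V-\dim G=\dim N_v-\dim K=\dim F+\dim M-\dim K,$$
which gives the second assertion. ∎

**Lemma 2.3.** *Let $K$ be a compact Lie group whose maximal torus $T$ is a circle. Let $M\ne0$ be an orthogonal representation of $K$ with $M^T=0$, and put $L:=S(M)/K$. Then:*

1. *$K$ acts on $S(M)$ with finite stabilizers;*
2. *if $\dim M>4$, then $H^4(L)\ne0$;*
3. *if $\dim M>2$ and $K=T$, then $H^2(L)\ne0$.*

*Proof.* An infinite stabilizer contains a circle. Every circle in $K$ is conjugate to $T$, and so fixes no nonzero vector of $M$. This proves 1).

Put $m:=\dim M$. The bundle $EK\times_KS(M)\to BK$ has fibre $S^{m-1}$, so it has a section over the $(m-1)$-skeleton of $BK$. Restriction to that skeleton is injective on $H^i$ for $i<m$. Therefore so is pullback to the total space, and by (B) we obtain
$$H^i(BK)\hookrightarrow H^i\bigl(EK\times_KS(M)\bigr)\cong H^i(L)\qquad(i<m).$$
Since $H^*(BT)=H^*(\mathbb C\mathrm P^\infty)=\mathbb Q[x]$ with $\deg x=2$, assertion 3) follows.

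As a $T$-module, $M$ is a sum of complex lines with nonzero integer weights $a_j$. By (C), the class $p_1(EK\times_KM)\in H^4(BK)$ pulls back to
$$\Bigl(\sum_ja_j^2\Bigr)x^2\ne0$$
in $H^4(BT)$. Hence $H^4(BK)\ne0$, and 2) follows. ∎

## 3. Representations of three-dimensional groups

From now on $\mathfrak g\cong\mathfrak{su}_2$ and $q:=q(V)$. Fix a maximal torus $T\subset G^0$. It is a circle; let $\xi$ span its Lie algebra.

The irreducible real $\mathfrak g$-modules are of two kinds [10, Ch. II].

- The complex binary forms of degree $2k-1$ form a module of real dimension $4k$, with no nonzero $T$-fixed vector.
- The harmonic homogeneous polynomials of degree $k$ on $\mathbb R^3$ form a module of dimension $2k+1$, whose $T$-fixed vectors form a line.

Consequently the subspace $F:=V^T=\operatorname{Ker}\xi$ has codimension $2q$.

This subspace satisfies $\mathfrak gF\perp F$. Indeed, $\mathfrak g=\mathbb R\xi\oplus[\xi,\mathfrak g]$, and for $u\in F$ and $\eta\in\mathfrak g$ we have $\xi u=0$ and $[\xi,\eta]u=\xi\eta u\in\xi V=F^\perp$.

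**Lemma 3.1.** *Let $V/G$ be a $\mathbb Q$-manifold and $q\geqslant2$. Take any generic $v\in F$ and define $K,M,L$ by (2.1). Then $K$ and $M$ satisfy the hypotheses of Lemma 2.3, $\dim M\geqslant2q-2$, and*
$$H^*(L)\cong H^*(S^{2q-4}).$$

*Proof.* Since $T\subset K\subset G$, the circle $T$ is a maximal torus of $K$. Also $M^T=M\cap F=0$, and
$$\dim M=2q-\dim\mathfrak gv=2q-3+\dim K\geqslant2q-2>0.$$
By Lemma 2.3(1), the stabilizers on $S(M)$ are finite. Now apply Lemma 2.2, noting that $\dim M-\dim K-1=2q-4$. ∎

The next lemma is needed only for Theorem 1.3.

**Lemma 3.2.** *If $G$ is connected and some $k=[n_i/2]$ is odd, then $G_v=T$ for some $v\in V$.*

*Proof.* The number $n_i$ is not divisible by $4$, so the corresponding summand consists of the harmonic polynomials of degree $k$ in $y_1,y_2,y_3$. Choose the coordinates so that $T$ acts by rotations about the $y_3$-axis, and let $v\ne0$ be a $T$-fixed vector of this summand.

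Proper subalgebras of $\mathfrak g$ have dimension at most one. Hence $G_v$ has identity component $T$ and lies in the normalizer of $T$. An element of this normalizer outside $T$ preserves $y_1^2+y_2^2$ and changes the sign of $y_3$. Since $v$ is a polynomial in $y_1^2+y_2^2$ and $y_3$, and is homogeneous of odd degree, such an element sends $v$ to $-v$. Thus $G_v=T$. ∎

## 4. Proofs of the main results

Throughout this section $V/G$ is a $\mathbb Q$-manifold.

### 4.1. Proof of Theorem 1.1

Suppose $q\geqslant4$, and take a generic $v\in F$ (Lemma 2.1). By Lemma 3.1, $\dim M\geqslant6$ and $L$ has the cohomology of $S^{2q-4}$. By Lemma 2.3(2), $H^4(L)\ne0$. Hence $2q-4=4$, that is, $q=4$. ∎

### 4.2. Proof of Theorem 1.2

Suppose $q=2$, and take a generic $v\in F$. By Lemma 3.1, $L$ has the cohomology of $S^0$. But $\dim M\geqslant2$, so $S(M)$ and $L$ are path connected, a contradiction.

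Suppose $q=1$. Then $V=V_0\oplus\mathbb R^3$, where $G^0$ acts trivially on $V_0$ and as $\mathbf{SO}_3$ on $\mathbb R^3$. Since $\mathfrak gV_0=0$, Lemmas 2.1 and 2.2 apply with $V_0$ in place of $F$. Here $K\supset G^0$ and $M=\mathbb R^3$, so $L$ is a point. This contradicts Lemma 2.2. ∎

### 4.3. Proof of Theorem 1.3

By Theorem 1.2, $q\geqslant3$. The vector $v$ of Lemma 3.2 has stabilizer $K=T$, so it lies in $F$ and is generic. By Lemma 3.1, $\dim M\geqslant4$ and $L$ has the cohomology of $S^{2q-4}$. By Lemma 2.3(3), $H^2(L)\ne0$. Hence $2q-4=2$, that is, $q=3$. ∎
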